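# High-field transport in bulk Si: Proof of the Fokker-Planck limit and its first correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fokker-Planck approach (FPA) is proved to be the high-field limit of the Boltzmann equation for Si, with ellipsoidal nonparabolic valleys, all intervalley phonons and elastic acoustic scattering. The first correction to the FPA is obtained in closed form. The remainder has order $\delta^{5/4}$ up to logarithms, where $\delta$ is the mean energy loss per collision divided by the hot-electron energy. This bound is uniform in the nonparabolicity, and its exponent is optimal. The average energy, the valley populations, the drift velocity and its anisotropy follow without fitting parameters.

PACS numbers: 72.20.Ht; 72.10.Di; 05.20.Dd.

&nbsp;

The description of hot carriers by a diffusion in energy dates from the 1960s [1] and was developed further by Bringuier [2]. Comas and Studart [3] tested this Fokker-Planck approach (FPA) on Si. Using one effective phonon, independent and equally populated valleys, and a fitted coupling, they reproduced measured drift velocities, but found a slow decrease in place of saturation. Saturation for parabolic bands has been derived within the two-term Legendre approximation [4] and, by formal asymptotics, from the spherical-harmonics model [5]. Dalitz [6] obtained it from a one-dimensional Boltzmann transport equation (BTE), and asked for a proof in three dimensions beyond the two-term approximation. For the three-dimensional BTE there are moment inequalities for the energy tail [7] and numerical treatments [8–10], some of them from first principles [11]. To our knowledge, no earlier work bounds the error of the FPA for this model or determines its leading term.

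Here we do both, starting from the untruncated BTE. The leading order is the known FPA formula, taken with the conductivity mass. What is new is its proof, the complete first correction, and the optimal exponent of the remainder. In particular, the question of Dalitz is answered for deformation-potential scattering, and the absence of saturation noted in Ref. [3] is shown to be a property of the BTE itself.

We use the standard model of Ref. [8]. Opposite valleys are grouped in three pairs $j=1,2,3$, with mass tensors $m_j$ of eigenvalues $m_l,m_t,m_t$. The dispersion is
$$\gamma(E)=E(1+\alpha E)=\tfrac12\,\mathbf p\cdot m_j^{-1}\mathbf p ,\qquad \alpha\ge0,$$
and the force is $eF\mathbf n$, with $|\mathbf n|=1$.

Scattering process $i$ changes the energy by $\Delta_i$ and randomizes the momentum on the final energy shell. Its rate is $\mathcal C_i\,\mathcal N(E+\Delta_i)$, where $\mathcal N=\gamma^{1/2}\gamma'$ is set to zero at negative energies and $\mathcal C_i$ contains the deformation potential and the Bose factor. Acoustic and $g$-type processes preserve $j$. An $f$-type process leads to either of the other two pairs with equal probability. Define
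$$\mathcal C=\sum\mathcal C_i,\quad p_i=\frac{\mathcal C_i}{\mathcal C},\quad \Delta=-\sum p_i\Delta_i,\quad s_i=\frac{\Delta_i}{\Delta},\quad \sigma=\sum p_is_i^2,\quad \rho=\frac32\sum_{f\text{-type}}p_i .$$
Any finite list of processes is allowed if $\Delta>0$ and it contains an $f$-type emission. Both conditions hold in Si at every temperature. Note that $\sum p_is_i=-1$ and $\sigma\ge1$.

With $3/m_c=1/m_l+2/m_t$, introduce the energy $E_*$ and the parameters $\delta$, $\eta$, $\theta$ by
$$E_*(1+\alpha E_*)^4=E_F\equiv\frac{2e^2F^2}{3m_c\,\mathcal C^2\Delta},\qquad \delta=\eta^2=\frac{\Delta}{E_*},\qquad \theta=\frac{\alpha E_*}{1+\alpha E_*}. \tag{1}$$
High field means small $\delta$. Put $x=E/E_*$ and $\mathbf k=m_j^{-1/2}\mathbf p/[2E_*(1+\alpha E_*)]^{1/2}$, and measure rates in units of $\nu_*=\mathcal CE_*^{1/2}(1+\alpha E_*)^{3/2}$. The dispersion and the density of states become
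$$r^2\equiv|\mathbf k|^2=g(x)=(1-\theta)x+\theta x^2,\qquad N=g^{1/2}g' .$$
Between collisions $\dot{\mathbf k}=\eta\mathbf b_j$, where $\mathbf b_j=\frac12(3m_c)^{1/2}m_j^{-1/2}\mathbf n$. One has $|\mathbf b_j|^2=\frac34(1+\beta_j)$, with
$$\beta_j=\xi(1-3n_j^2),\qquad \xi=\frac{m_l-m_t}{2m_l+m_t},\qquad B\equiv\frac13\sum_j\beta_j^2=\xi^2\Big(3\sum_jn_j^4-1\Big). \tag{2}$$

Write $\partial=\mathbf b_j\cdot\nabla_{\mathbf k}$. Let $P$ be the average over directions of $\mathbf k$, and $\Pi$ the average over directions and $j$. Let $M_i=P$ if process $i$ preserves $j$; otherwise $M_i$ is $P$ followed by the mean over the other two pairs. Scalar products and $L^p$ norms refer to the measure $\frac1{6\pi}\sum_j d^3k$, which reduces to $N\,dx$ for functions of $x$. The electron performs the Markov process with generator
$$L\varphi=\eta\,\partial\varphi+\sum_ip_iN(x+\delta s_i)\big[(M_i\varphi)(x+\delta s_i)-\varphi\big].$$
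By a stationary distribution we mean an invariant probability $f$ of this process. It solves the BTE
$$L^*f\equiv-\eta\,\partial f+G-\nu f=0,\qquad G=\sum_ip_i(NM_if)(x-\delta s_i),\qquad \nu=\sum_ip_iN(x+\delta s_i). \tag{3}$$

We first construct a formal solution $\sum\eta^nf_n$. Taylor expansion gives $L^*=Q-\eta\partial+\delta I_1+\delta^2I_2+\dots$, where
$$Q=-N[(1-P)+\rho(P-\Pi)]$$
is invertible on functions annihilated by $\Pi$. The operators $I_n$ commute with $\Pi$. On functions of $x$ they are $I_1a=(N^2a)'/N$ and $I_2a=\sigma(N^2a')'/2N$. On odd functions of $\mathbf k$, $I_1$ is multiplication by $N'$. We must solve
$$Qf_1=\partial f_0,\quad Qf_2=\partial f_1-I_1f_0,\quad Qf_3=\partial f_2-I_1f_1,\quad Qf_4=\partial f_3-I_1f_2-I_2f_0. \tag{4}$$
Take the normalized function
$$f_0\propto\exp\Big[-\int_0^xg'^4dx\Big]=\exp\Big[-\frac{(1+2\alpha E)^5-1}{10\alpha E_F}\Big], \tag{5}$$
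which is $e^{-E/E_F}$ when $\alpha=0$. This is the FPA distribution. Averages with it are written $\langle\cdot\rangle_0$.

Let $\mu$ be the cosine of the angle between $\mathbf k$ and $\mathbf b_j$, let $P_2=(3\mu^2-1)/2$, and set
$$U=2g'^4+\frac{g'}g-\frac{4g''}{g'},\qquad V=g'^4-\frac{2N'}N .$$
The first equation of (4) gives
$$f_1=[3(1+\beta_j)]^{1/2}g'^2\mu f_0. \tag{6}$$
Differentiating, $\partial f_1=-(1+\beta_j)Nf_0(V+UP_2)$, while $I_1f_0=-Nf_0V$. The second equation is therefore solved by
$$f_2=f_0\Big[y(x)+(1+\beta_j)UP_2+\frac{\beta_j}{\rho}V\Big], \tag{7}$$
and the third by $f_3=(N'f_1-\partial f_2)/N$.

Since $\Pi\partial\varphi=[N\Pi(\varphi\,\partial x)]'/N$, the fourth equation is solvable if
$$N\Pi(f_3\,\partial x)=N^2f_0y+\tfrac12\sigma N^2f_0' .$$
For $a=a(x)$, the angular averages needed here are
$$P(\partial x\,\partial a)=(1+\beta_j)\frac{g}{g'^2}a',\qquad P\big(\partial x\,\partial(aP_2)\big)=\frac25(1+\beta_j)\frac{g}{g'^2}\Big(a'+\frac{3g'}{2g}a\Big).$$
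The solvability condition becomes
$$y'=\frac{N'}{N}g'^4+\frac\sigma2g'^8-\frac25(1+B)\Big[U'+\Big(\frac{3g'}{2g}-g'^4\Big)U\Big]-\frac B\rho\big[V'-g'^4V\big]. \tag{8}$$
The right side is rational in $x$, so $y$ is elementary. We fix its constant by $\langle y\rangle_0=0$, and choose $\Pi f_4=0$. The term containing $U$ is absent from the two-term approximation, although it has the same order as the others.

Our main result is the following. *For all sufficiently small $\delta$ there is exactly one stationary distribution $f$, and for every $l\ge0$*
$$\big\|(1+x)^l\,(f-f_0-\eta f_1-\delta f_2)\big\|_1\le C\,\delta^{5/4}|\ln\delta|^{C}. \tag{9}$$
*The constant $C$ and the threshold for $\delta$ depend only on $l$, the $p_i$, the $s_i$ and $m_l/m_t$, and not on $\alpha$ or $\mathbf n$. For $\alpha=0$ the exponent $5/4$ cannot be increased.*

The obstacle to a proof is that the collision rate degenerates at the band edge. Electrons there move ballistically, and the higher $f_n$ diverge. We proceed in four steps. Corrected test functions [12] and the control of the fluid part by a dual problem [13] are established devices, which we adapt to this degeneracy. The letters $C,c$ denote positive constants with the dependence just stated, and $\asymp$ means equality up to such constants. Uniformly in $\theta$,
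$$1\le xg'/g\le2,\qquad \tfrac12\le xN'/N\le2,\qquad N=r\,[(1-\theta)^2+4\theta r^2]^{1/2}\asymp r^3/x. \tag{10}$$

(i) *Existence and decay.* Let $\omega=e^{a\tilde x}$, where $a>0$ is a small constant and $\tilde x(x)$ is smooth, positive, nondecreasing, constant for $x\le1$ and equal to $x$ for $x\ge2$. The function $\mathcal V=\omega+\eta N^{-1}\partial\omega\asymp\omega$ satisfies
$$L\mathcal V=\eta\Big(1-\frac\nu N\Big)\partial\omega+\delta\,\partial(N^{-1}\partial\omega)+\sum_ip_iN(x+\delta s_i)[\omega(x+\delta s_i)-\omega(x)].$$
For $x\le3$ this is $O(\delta)$. For $x\ge1$ we have $N\ge1$ and $|\partial x|\le CN$. Hence, for $x\ge3$, the three terms are $\delta aN\omega$ times $O(\eta)$, $O(a+1/x)$ and $-1+O(\delta)$, respectively. For small $a$ and $\delta$ we obtain
$$L\mathcal V\le\delta\,[\,C\,1_{x\le C}-c(1+N)\omega\,].$$

Such an inequality, with $\mathcal V\to\infty$ at infinity, excludes explosion. For a Feller process it also implies that an invariant probability exists, and that each one obeys $\langle f,(1+N)\omega\rangle\le C/c$ [14]. Our process is Feller, because the flights and the jump kernel are continuous and $\mathcal V$ controls escape from large balls.

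We also have $\eta|\partial\omega|\le\nu\omega$, so (3) gives $\eta\partial(\omega f)\le\omega G$ in the sense of measures. Integrate along lines parallel to $\mathbf b_j$, using $g$ as the radial variable of the isotropic measure $G_j$, and then average over directions. With $k_\perp$ the component normal to $\mathbf b_j$, the result is
$$\omega f_j\le\frac C\eta A_j(k_\perp^2),\qquad \omega NPf_j\le\frac{Cg'}\eta\int_0^g\frac{A_j(t)\,dt}{\sqrt{g-t}},\qquad A_j(t)=\int_t^\infty\frac{\omega G_j\,dg}{\sqrt{g-t}}. \tag{11}$$
The moment bound gives $\int(1+r)\omega G_j\,dg\le C$, and the kernel $|t|^{-1/2}$ lies in $L^{3/2}+L^\infty$. By Young's inequality, $A_j$ is bounded in $L^1\cap L^{3/2}$, and the middle integral is bounded in $L^3+L^\infty$. Therefore $\omega^{1/2}G_j$ has norm at most $C/\eta$ in $L^1(dg)\cap L^3(dg)$. The first inequality of (11), with $\omega^{1/2}$ in place of $\omega$, and Hölder's inequality now show that $f$ has a density with
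$$f\le C\delta^{-1}e^{-ax/2}. \tag{12}$$

Let $X$ be a large multiple of $|\ln\delta|$, such that $f$ and the $f_n$ are $O(\delta^{20})$ for $x\ge X-2$. We work from now on in $x\le X+2$, and $\lesssim$ denotes an inequality up to a factor $CX^C$. In this range $r,N\lesssim x^{1/2}$, and
$$|N(x\pm\delta s_i)-N(x)|\le Cd,\qquad d\equiv\frac{\delta N(x+\delta)}{x+\delta}\lesssim\min(\eta,\delta/r). \tag{13}$$

The ballistic region ends where $rN=\eta$. Call the values there $r_0,x_0,N_0$. Since $r^3\le rN\le2r^2$ for $x\le1$,
$$c\,\delta^{1/4}\le r_0\le C\delta^{1/6},\qquad x_0\ge r_0^2\gg\delta .$$
Define a local Knudsen number and a weight,
$$K=\min(1,\eta/rN),\qquad w=\max(r^2N/\delta,\,1/N_0).$$
For $r\ge r_0$ we have $wN=K^{-2}$ and $K\le(r_0/r)^2$. In particular $\|K\|_2\le Cr_0^{3/2}$.

(ii) *The anisotropic part of an error.* Let $q$ be bounded and supported in $x\le X$, with $S=L^*q$ bounded, and put $q_\perp=(1-\Pi)q$. For a state $z=(j,\mathbf k)$ define
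$$\mathcal D(z)=\sum_ip_iN(x-\delta s_i)\,\overline{[q(z')-q(z)]^2},$$
where the bar averages over the states $z'$ from which process $i$ leads to $z$. Expanding the square gives $\mathcal D=L^*(q^2)-2qS+q^2L^*1$.

Any two states of equal energy are both reached by $f$-type emission from a common pair of valleys, and $N(x-\delta s_i)\ge N(x)$ for an emission. Comparing both states with that pair gives $N\Pi q_\perp^2\le C\,\Pi\mathcal D$. Thus, for any positive Lipschitz function $W(x)$,
$$c\,\langle WN,q_\perp^2\rangle\le\langle LW+WL^*1,q^2\rangle-2\langle Wq,S\rangle. \tag{14}$$

First take $W=w$. The collision terms in $Lw+wL^*1$ are $O(wd)$. This is $\lesssim r_0$ for $r\le r_0$, and $O(r^2N^2/x)\lesssim1$ for $r\ge r_0$. The field term $\eta\partial w$ is odd in $\mathbf k$ and bounded by $C/K$. Its product with $(\Pi q)^2$ integrates to zero, so it contributes at most $C\|q_\perp/K\|_2\|q\|_2$. Since $K=1$ for $r\le r_0$, we conclude that
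$$\|q_\perp/K\|_2\lesssim\|q\|_2+\|wS\|_2. \tag{15}$$

Next take $W=1$. By (13) and $\eta=r_0N_0$,
$$\langle N,q_\perp^2\rangle\lesssim N_0\big(r_0\|q\|_2^2+\|q\|_2\|wS\|_2\big).$$
For $0<\epsilon\le\frac12$ this controls $q_\perp$ in $r\ge\epsilon r_0$, where $N\ge\epsilon^2N_0$.

In the remaining ball we use the free flight. On $r<r_0$ the gain and loss terms have $L^2$ norm at most $CN_0\|q\|_2$. The equation $L^*q=S$ then bounds the norm of $r_0\partial q$ there by $C(\|q\|_2+\|wS\|_2)$. Consider a chord of $r<r_0$ that is parallel to $\mathbf b_j$ and meets $r<\epsilon r_0$. Its length lies between $r_0$ and $2r_0$, so on it
$$\sup q^2\le Cr_0^{-1}\int\big[q^2+(r_0\partial q)^2\big].$$
The integral of $q^2$ over $r<\epsilon r_0$ is therefore at most $C\epsilon(\|q\|_2+\|wS\|_2)^2$. Altogether,
$$\|q_\perp\|_2^2\lesssim(\epsilon+r_0\epsilon^{-2})\|q\|_2^2+\epsilon^{-2}\|q\|_2\|wS\|_2+\|wS\|_2^2. \tag{16}$$

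(iii) *The isotropic part.* Let $p=2$ or $\infty$, and let $u(x)$ be bounded and supported in $x\le X$, with $\|u\|_p\le1$. Put $\bar u=\langle u\rangle_0$, so that $|\bar u|\le C$, and define
$$h=\frac1{r^3f_0}\int_0^x(u-\bar u)Nf_0\,dx,\qquad \psi=\int_0^xg'^2rh\,dx,\qquad \varphi=\psi+2\eta(\mathbf b_j\cdot\mathbf k)h .$$
Then $\partial\psi=2N(\mathbf b_j\cdot\mathbf k)h$. With $h_r=dh/dr$, the function $T=2\partial[(\mathbf b_j\cdot\mathbf k)h]=2|\mathbf b_j|^2(h+\mu^2rh_r)$ obeys
$$\Pi T=\tfrac12(3h+rh_r)=N\psi'+u-\bar u. \tag{17}$$
Substitution gives the exact identity
$$\delta^{-1}L\varphi=u-\bar u+(1-\Pi)T+R_1+R_2, \tag{18}$$
where
$$R_1=\frac2\eta(N-\nu)(\mathbf b_j\cdot\mathbf k)h,\qquad R_2=\frac1\delta\sum_ip_i\big\{N(x+\delta s_i)[\psi(x+\delta s_i)-\psi(x)]-\delta s_iN\psi'\big\}.$$

For $x\le1$, $|h|$ is at most $C$ times the mean of $|u-\bar u|$ over the ball of radius $r$. By Hardy's inequality, taking this mean is bounded on $L^p$. For $x\ge1$, replace $\int_0^x$ by $-\int_x^\infty$ in $h$ and use $f_0'\le-f_0$ to get $|h|\lesssim1$. Together with (17), this gives
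$$\|h\|_p+\|rh_r\|_p+\|T\|_p\lesssim1 .$$
Moreover, $|\psi|$ is at most $Cr^2N$ times the ball mean of $|h|$, and $\delta w\ge\max(r^2N,\eta r)$. Hence $\|\varphi/(\delta w)\|_p\lesssim1$.

By (13), $|R_1|\lesssim\eta|h|$. For $R_2$ we use $|\psi'|\lesssim x^{1/2}|h|$ and $|\psi''|\lesssim x^{-1/2}(|h|+|rh_r|)$. Let $s=\max|s_i|$. For $x\ge2s\delta$, Taylor's formula gives $|R_2|\lesssim\delta H$, where $H$ is the mean of $|h|+|rh_r|$ over $[x-s\delta,x+s\delta]$. On this interval $N$ varies by a bounded factor, so $\|H\|_p\lesssim1$. For $x\le2s\delta$, the bound on $\psi$ gives $|R_2|\lesssim\delta(|h|+H_0)$, where $H_0$ is the mean of $|h|$ over the ball $x\le3s\delta$. Thus $\|R_1+R_2\|_p\lesssim\eta$.

Now pair (18) with $q$. Since $\varphi$ is locally Lipschitz, $\langle q,L\varphi\rangle=\langle S,\varphi\rangle$. Taking the supremum over $u$, we find for $p'=2$ and $p'=1$
$$\|\Pi q\|_{p'}\lesssim|\langle q,1\rangle|+\|wS\|_{p'}+\|q_\perp\|_{p'}+\eta\|q\|_{p'} .$$
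For $p'=2$, insert (16) with $\epsilon$ a sufficiently high power of $1/X$. As $r_0\le C\delta^{1/6}$, the terms containing $\|q\|_2$ can be absorbed when $\delta$ is small. For $p'=1$, use $\|q_\perp\|_1\le\|K\|_2\|q_\perp/K\|_2$ and (15). We arrive at the stability estimates
$$\|q\|_2\lesssim|\langle q,1\rangle|+\|wS\|_2,\qquad \|q\|_1\lesssim|\langle q,1\rangle|+\|wS\|_1+r_0^{3/2}\|wS\|_2. \tag{19}$$

(iv) *The residual.* Let $\chi$ be a fixed smooth function of $x/x_0$, equal to $0$ for $x\le x_0$ and to $1$ for $x\ge2x_0$. Set
$$\tilde f=f_0+\chi\sum_{n=1}^4\eta^nf_n .$$
By (6)–(8) and (10), $|f_1|\le Cg'^2\asymp rN/x$ and $|f_2|\lesssim1/x$. In these bounds each $x$-derivative costs a factor $1/x$, each $\partial$ a factor $1/r$, and $Q^{-1}$ a factor $1/N$. For $x\ge x_0$ we also have $\delta/x=K^2r^2N^2/x\lesssim K^2$. Equations (4) therefore give
$$|\eta^nf_n|\lesssim(\delta/x)K^{n-2}\qquad(1\le n\le4,\ x\ge x_0), \tag{20}$$
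with the same rules for derivatives.

For $x\ge3x_0$, all terms of $L^*\tilde f$ through order $\eta^4$ cancel. What is left is $-\eta^5\partial f_4$ and the Taylor remainders of the collision operator. These are of third order on $f_0$, of second order on $\eta f_1$ and $\eta^2f_2$, and of first order on $\eta^3f_3$ and $\eta^4f_4$. Each term is $\lesssim NK^3\delta/x$, so $|wL^*\tilde f|\lesssim K\delta/x\asymp\eta^3/r^4$.

For $x\le3x_0$ we have $w\asymp1/N_0$. The terms containing $\chi$, and also $-\eta\partial f_0=\eta Nf_1$, are $\lesssim N_0\delta/x_0$. The collision term of $f_0$ is $\lesssim d$, and (10) gives $d\le C\delta N_0(xx_0)^{-1/2}\le C(N_0\delta/x_0)\,r_0/r$. Since $\delta/x_0\asymp\eta^3/r_0^4$, in both regions
$$|wL^*\tilde f|\lesssim\frac{\eta^3}{r\,(r+r_0)^3}.$$
The right side has $L^1$ norm $O(\eta^3/r_0)$ and $L^2$ norm $O(\eta^3r_0^{-5/2})$. The error in normalization is
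$$|\langle\tilde f,1\rangle-1|=\delta\,|\langle(1-\chi)y\rangle_0|\le C\delta N_0=C\eta^3/r_0 .$$

Take $q=\zeta(f-\tilde f)$, where $\zeta(x)$ falls smoothly from $1$ to $0$ on $[X-1,X]$. By (12), $L^*q=-\zeta L^*\tilde f+O(\delta^{10})$, and (19) yields
$$\|q\|_1\lesssim\eta^3/r_0\le C\delta^{5/4},\qquad \|q\|_2\lesssim\eta^3r_0^{-5/2}. \tag{21}$$
The bounds on the $f_n$ also give $\|\tilde f-f_0-\eta f_1-\delta f_2\|_1\lesssim\eta^3/r_0$. The factor $(1+x)^l$ costs only a power of $X$, and the tails are negligible by (12). This proves (9) for every stationary distribution.

If there were two of them, the normalized positive and negative parts of their difference would also be stationary. These are mutually singular, so they cannot both satisfy (9). This proves uniqueness.

Finally let $\alpha=0$, so that $r_0=\delta^{1/4}$ and $U=2+r^{-2}$. On $r<\epsilon r_0$ we have $f-f_0=q$. By the second bound of (21), the $L^1$ norm of $f-f_0-\eta f_1$ on this ball is $\lesssim\epsilon^{3/2}\delta^{5/4}$. That of $\delta f_2$ is at least $c\,\epsilon\,\delta^{5/4}$, because of its $P_2$ component. Taking for $\epsilon$ a high power of $1/X$, we see that the left side of (9) exceeds $\delta^{5/4}|\ln\delta|^{-C}$. The proof is complete.

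We turn to the transport parameters, and write $\mathcal R$ for any quantity bounded by the right side of (9). An integration by parts gives $\langle V\rangle_0=-\langle g'^4\rangle_0$. The average energy and the fraction $\mathcal P_j$ of electrons in pair $j$ are therefore
$$E_{av}=E_*\big[\langle x\rangle_0+\delta\langle xy\rangle_0+\mathcal R\big],\qquad \mathcal P_j=\frac13\Big[1-\frac{\delta\beta_j}\rho\langle g'^4\rangle_0\Big]+\mathcal R. \tag{22}$$

The drift velocity $v_d$ along $\mathbf n$ follows from the energy balance $\langle f,Lx\rangle=0$, which is justified by (12). It reads
$$eFv_d=\nu_*\Delta\,\langle f,N+D\rangle,\qquad D=-\sum_ip_is_i[N(x+\delta s_i)-N(x)].$$
Since $|D|\lesssim\eta$ and $\|\Pi f-f_0\|_1\lesssim\delta$, replacing $f$ by $f_0$ in $\langle f,D\rangle$ causes an error $\lesssim\delta^{3/2}$. Also $D=-\delta\sigma N'+O(\delta^2N/x^2)$ for $x\ge2s\delta$, while smaller $x$ contribute $\lesssim\delta^2$. Hence
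$$v_d=\sqrt{\frac{2\Delta(1-\theta)}{3m_c}}\;\Big[\langle N\rangle_0+\delta\,\langle Ny-\sigma N'\rangle_0+\mathcal R\Big]. \tag{23}$$
This formula holds throughout the crossover from parabolic to strongly nonparabolic behavior. The phonon spectrum enters only through $\mathcal C,\Delta,\sigma,\rho$, and the field direction only through $B$.

For $\alpha=0$, integration of (8) gives, up to a constant,
$$y=\frac{\ln x+\sigma x}2+\frac25(1+B)\Big(\frac1{2x}-2\ln x+2x\Big)+\frac B\rho\Big(\frac1x-\ln x+x\Big).$$
The ratio $\langle Ny\rangle_0/\langle N\rangle_0$ is the mean of $y$ with weight $N^2f_0\,dx$ minus its mean with weight $Nf_0\,dx$. For $x$, $\ln x$ and $1/x$ these differences are $\frac12$, $2\ln2-1$ and $-1$. Since $\langle N'\rangle_0/\langle N\rangle_0=\frac12$,
$$v_d=\sqrt{\frac{8\Delta}{3\pi m_c}}\Big\{1-\frac{\Delta}{E_F}\,a_0+O(F^{-5/2}\ln^CF)\Big\}, \tag{24}$$
$$a_0=\frac\sigma4+\frac35\ln2-\frac12+B\Big(\frac85\ln2-1+\frac{4\ln2-1}{2\rho}\Big).$$
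For a single phonon of energy $\hbar\omega_0$ one has $\Delta=\hbar\omega_0\tanh(\hbar\omega_0/2k_BT)$, and the prefactor is the familiar saturation velocity. As $\sigma\ge1$, we have $a_0>0$. The limit is thus always approached from below, with a deficit proportional to $F^{-2}$.

For fixed $\alpha>0$, put $\Lambda=10\alpha E_F$, which is proportional to $F^2$. In the variable $z=1+2\alpha E$ we have $f_0\propto e^{-z^5/\Lambda}$ and $\mathcal N=[z^2+O(1)]/(2\sqrt\alpha)$. This determines $\sqrt{1-\theta}\,\langle N\rangle_0=E_F^{-1/2}\langle\mathcal N\rangle_0$ with relative error $O(\Lambda^{-2/5})$. In the correction term we may let $\theta\to1$, by dominated convergence. With $t=16x^5/5$, Eq. (8) then gives, up to a constant,
$$y=\frac1x\Big[\frac52t+\frac{25}{18}\sigma t^2+\frac25(1+B)\Big(\frac{50}9t^2-20t-4\Big)+\frac B\rho\Big(\frac{25}9t^2-10t+4\Big)\Big].$$
The two means of $t^n/x$ are $(16/5)^{1/5}$ times $\Gamma(n+\frac45)$ and $\Gamma(n+\frac25)/\Gamma(\frac35)$. Also $N'/N=2/x$ and $(16/5)^{1/5}\delta\sim2\alpha\Delta\Lambda^{-1/5}$. We obtain
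$$v_d=\frac{\Lambda^{-1/10}}{\Gamma(3/5)}\sqrt{\frac{5\Delta}{3m_c}}\Big\{1-2\alpha\Delta\,[a_1+o(1)]\,\Lambda^{-1/5}\Big\}, \tag{25}$$
$$a_1=\frac{14+24B}5\,\Gamma(\tfrac45)+\frac{\Gamma(2/5)}{9\,\Gamma(3/5)}\Big(7\sigma-23-32B+\frac{14B}\rho\Big)\approx1.159\,\sigma-0.547+B\Big(0.292+\frac{2.317}\rho\Big).$$
The exact drift velocity of the nonparabolic model therefore decays as $F^{-1/5}$.

Along [111], [110] and [100], $B$ equals $0$, $\xi^2/2$ and $2\xi^2$. Its coefficient is positive in both $a_0$ and $a_1$. For $m_l\ne m_t$, every fixed $\alpha\ge0$ and all sufficiently large $F$, it follows that
$$v_{111}>v_{110}>v_{100},\qquad\text{and}\qquad \lim_{F\to\infty}\frac{v_{111}-v_{100}}{v_{111}-v_{110}}=4, \tag{26}$$
whatever the phonon parameters and the temperature. The inequality $v_{111}>v_{100}$ agrees with experiment [15] and with first-principles calculations [11].

Giving each valley its own FPA distribution, as in Ref. [3], replaces $m_c$ by $m_c/(1+\beta_j)$. This multiplies the leading term of (25) by $\frac13\sum_j(1+\beta_j)^{2/5}$, which is about $0.95$ along [100] for $m_l/m_t=4.8$. That error persists as $F\to\infty$. The correct limit has one common distribution, because electrons change valley much faster than they relax their energy.

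To summarize, the FPA with the conductivity mass is asymptotically exact for the standard model of Si. Its error in the energy distribution is $\delta f_0y$ to leading order, with $y$ given by (8), and the remainder obeys the optimal bound (9). The constant in (9) has not been evaluated, so no numerical accuracy is certified at a prescribed field. The results concern the model, whose dispersion ceases to describe real Si at energies of order 1 eV. At laboratory fields, where $\alpha E_*$ is not large, the appropriate formula is the uniform expression (23) and not its limit (25).

&nbsp;

[1] T. Kurosawa, J. Phys. Soc. Jpn. **20**, 937 (1965); I. B. Levinson, Sov. Phys. Solid State **6**, 1665 (1965).

[2] E. Bringuier, Phys. Rev. B **52**, 8092 (1995); Am. J. Phys. **66**, 995 (1998).

[3] F. Comas and N. Studart, arXiv:cond-mat/9909253.

[4] H. G. Reik and H. Risken, Phys. Rev. **124**, 777 (1961); **126**, 1737 (1962).

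[5] N. Ben Abdallah, P. Degond, P. Markowich, and C. Schmeiser, Z. Angew. Math. Phys. **52**, 201 (2001).

[6] C. Dalitz, arXiv:cond-mat/9702062, Secs. 5 and 6.

[7] O. Muscato, arXiv:cond-mat/0606733.

[8] C. Jacoboni and L. Reggiani, Rev. Mod. Phys. **55**, 645 (1983).

[9] M. H. Jørgensen, Phys. Rev. B **18**, 5657 (1978).

[10] S. F. Liotta and A. Majorana, arXiv:cond-mat/0003457.

[11] I. Maliyov, J. Park, and M. Bernardi, arXiv:2109.01225.

[12] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, Cambridge, 1984).

[13] R. Esposito, Y. Guo, C. Kim, and R. Marra, Commun. Math. Phys. **323**, 177 (2013).

[14] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993), Theorems 2.1 and 4.5.

[15] C. Canali *et al.*, Phys. Rev. B **12**, 2265 (1975).
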